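\documentclass{amsart}
\usepackage{amssymb,mathtools}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Pm}{\mathrm{Pm}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\osc}{osc}

\title[An obstruction to smooth magnetic relaxation]{A topological obstruction to smooth magnetic relaxation in the planar Stokes-Magneto and MHD systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35Q35; 76W05}
\keywords{Magnetic relaxation; Magnetic islands; Current growth; Reconnection; Liouville theorem}

\begin{document}

\begin{abstract}
We study the Stokes-Magneto and viscous MHD systems in $\R^2$, with fractional diffusions, for finite-energy perturbations of a uniform magnetic field. We prove a quantitative Liouville theorem: a field with square-integrable current which is nearly in equilibrium is either nearly uniform or has magnetic islands of both orientations. Two consequences hold for all initial fields whose islands have a single orientation, without smallness or symmetry. If there is no resistivity, the $L^2$-norm of the current grows at least like a power of time, unless the solution breaks down. If the resistivity $\eta$ is small, then by time $\eta^{-1+\gamma}$ either the islands are erased or an island of the opposite orientation is created.
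\end{abstract}
\maketitle

\section{Introduction}

A viscous, perfectly conducting fluid loses energy while it preserves the topology of its magnetic field. Arnold \cite{A74} and Moffatt \cite{M85} proposed to use this process to produce equilibria with prescribed topology. According to Parker \cite{P72}, Syrovatskii \cite{S71} and Moffatt, a given topology often contains no smooth equilibrium. The current should then become unbounded, and a small resistivity should reconnect the field long before the diffusive time. See also \cite[Chapter III]{AK}.

This paper examines these predictions for the system
\begin{equation}\label{eq:system}
\left\{
\begin{aligned}
\iota(\partial_t u+u\cdot\nabla u)+\nu\Lambda^{2\alpha}u+\nabla p_*&=b\cdot\nabla b,\\
\partial_t b+\eta\Lambda^{2\beta}b+u\cdot\nabla b&=b\cdot\nabla u,\\
\Div u=\Div b&=0
\end{aligned}
\right.
\qquad\text{in }\R^2\times(0,T),
\end{equation}
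where $b=e_1+B$ and $B$ has finite energy. Here $u$ is the velocity, $b$ the magnetic field, $p_*$ the total pressure, and $\Lambda=(-\Delta)^{1/2}$. Throughout,
\[
\iota\in\{0,1\},\qquad \alpha\ge0,\qquad \beta\ge1,\qquad 0<\nu\le1,\qquad 0\le\eta\le\nu .
\]
The choice $\iota=0$ gives the Stokes-Magneto system, and $\iota=1$ gives the viscous MHD system. The classical exponents are $\alpha=\beta=1$.

The Cauchy problem has been studied extensively. For $\iota=1$ we refer to Duvaut-Lions \cite{DL72} when $\eta>0$ and to Fefferman et al.\ \cite{FMRR14} when $\eta=0$. For $\iota=0$ and $\eta>0$, weak solutions were constructed by McCormick-Robinson-Rodrigo \cite{MRR14}. Kim-Kwon \cite{KK23}, whose paper is the starting point of this one, proved existence and uniqueness for ranges of fractional exponents. For $\iota=\eta=0$ on $\mathbb T^d$, smooth solutions are global if $\alpha\ge d/2+1$, by Beekie-Friedlander-Vicol \cite{BFV22} and Bae-Kwon-Shin \cite{BKS}.

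Much less is known about the outcome of relaxation. Smooth relaxation has been proved near uniform fields and certain shears \cite{LXZ15,RWXZ14,BFV22,MN25}, and along stable manifolds of small equilibria \cite{CL26}. In the opposite direction, \cite{BFV22} exhibits growth of the current on $\mathbb T^3$. In those examples two components form a fixed equilibrium and the third solves a linear equation. Enciso and Peralta-Salas \cite{EP} found a locally generic set of fields in a solid torus which are not topologically equivalent to any smooth equilibrium. Reconnecting solutions were constructed by Caro-Ciampa-Luc\`a \cite{CCL}. Ciampa-Luc\`a \cite{CL25} used enhanced dissipation to give three-dimensional examples which reconnect before the diffusive time.

Our aim is a criterion which involves only the topology of the initial field. Write $b=(\partial_2\psi,-\partial_1\psi)$. The flux function $\psi$ is unique up to a constant, and $j=\Delta\psi$ is the current, up to sign. Define
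\begin{equation}\label{eq:Phi}
\Phi_+(b)=\sup_\Omega\Bigl(\max_{\overline\Omega}\psi-\max_{\partial\Omega}\psi\Bigr),\qquad
\Phi_-(b)=\sup_\Omega\Bigl(\min_{\partial\Omega}\psi-\min_{\overline\Omega}\psi\Bigr),
\end{equation}
where $\Omega$ runs over the nonempty bounded open subsets of $\R^2$. These numbers measure the flux trapped in \emph{magnetic islands}, that is, in regions of closed field lines around maxima and minima of $\psi$. The two kinds of islands have opposite orientations. We put $\Phi_{\min}=\min\{\Phi_+,\Phi_-\}$.

The projected Lorentz force is
\[
F(b)=\PP(b\cdot\nabla b)=\partial_1B+\PP\Div(B\otimes B),
\]
where $\PP$ is the Leray projection. Equilibria, equivalently steady Euler flows, are the fields with $F(b)=0$. If the equations are tested with $u$ and $B$, the contributions of the uniform field cancel. This leads to
\begin{equation}\label{eq:energy}
\iota\|u(t)\|_2^2+\|B(t)\|_2^2+2\int_0^t\bigl(\nu\|\Lambda^\alpha u\|_2^2+\eta\|\Lambda^\beta B\|_2^2\bigr)\,d\tau\le E_0,
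\end{equation}
with $E_0=\iota\|u_0\|_2^2+\|B_0\|_2^2$.

\begin{defn}
A pair $(u,b)$ of locally square-integrable, divergence-free fields is a \emph{finite-energy solution} on $[0,T]$ if the following hold.
\begin{enumerate}
\item $u\in L^2(0,T;\dot H^\alpha)$, $B\in L^2(0,T;H^1)$, and $\iota u,B\in L^\infty(0,T;L^2)$.
\item The second equation of \eqref{eq:system} and the projected equation
\[
\iota\bigl(\partial_tu+\PP\Div(u\otimes u)\bigr)+\nu\Lambda^{2\alpha}u=F(b)
\]
hold in the sense of distributions.
\item The inequality \eqref{eq:energy} holds for almost all $t$.
\end{enumerate}
It is a \emph{strong solution} if also $B\in C([0,T];H^2)$, $B(0)=B_0$, and $\nabla u\in L^1(0,T;L^\infty)$.
\end{defn}

The first result says that islands of a single orientation can never relax smoothly.

\begin{thm}\label{thm:growth}
Let $\eta=0$, and suppose that exactly one of $\Phi_+(b_0)$ and $\Phi_-(b_0)$ is zero. Then every strong solution on $[0,T]$ satisfies
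\[
1+\frac1T\int_0^T\|j(t)\|_2^2\,dt\ge c\,(\nu T)^{\gamma}.
\]
Here $\gamma>0$ depends only on $\alpha$, and $c>0$ only on $\alpha$, $E_0$ and $\Phi_\pm(b_0)$.
\end{thm}

The second result applies to all initial data. Let $\Pm=\nu/\eta$ be the magnetic Prandtl number.

\begin{thm}\label{thm:reconnection}
Let $\eta>0$ and $0<\sigma\le1/2$. There exist $\gamma=\gamma(\alpha,\beta,\sigma)>0$ and $C=C(\alpha,\beta,\sigma,E_0)$ with the following property. Let $(u,b)$ be a finite-energy solution on $[0,T]$, where $T=\eta^{-1}\Pm^{-\gamma}$. Then for every $t$ in a subset of $[0,T]$ of measure at least $T/2$, one of the following holds:
\begin{enumerate}
\item $\|b(t)-e_1\|_4+\Phi_+(b(t))+\Phi_-(b(t))\le C\,\Pm^{-\gamma}$;
\item $\Phi_+(b(t))\ge\Pm^{-\sigma}$ and $\Phi_-(b(t))\ge\Pm^{-\sigma}$.
\end{enumerate}
\end{thm}

\begin{rem*}
(a) The hypothesis of Theorem \ref{thm:growth} holds whenever $\psi_0$ has a strict local maximum and no local minimum. An example is $\psi_0=x_2+\lambda e^{-|x|^2}$ with $\lambda>\sqrt{e/2}$. Its only critical points are a nondegenerate maximum and a nondegenerate saddle. Hence the hypothesis persists under $C^1$-small perturbations of $b_0$. The initial velocity is arbitrary.

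(b) The hypothesis also holds for some $B_0\in C_c^\infty$ of arbitrarily small $H^1$-norm (Appendix \ref{app}). Thus the uniform field is unstable in $H^1$ when $\eta=0$. In contrast, it is stable under perturbations which are small in suitable stronger norms \cite{LXZ15,RWXZ14}.

(c) Fix $\nu$ and a datum as in (a), and let $\eta$ be small. Ideal motions preserve $\Phi_\pm$. Therefore both alternatives in Theorem \ref{thm:reconnection} imply that reconnection has occurred by time $\eta^{-1+\gamma}$. Under the heat equation alone, the Gaussian example keeps its critical point structure for a time of order $\eta^{-1}$.

(d) Both theorems are a priori estimates. For $\iota=1$ and $\eta>0$, global finite-energy solutions come from the usual Galerkin scheme, because the uniform field only adds a skew-symmetric linear term. For $\eta=0$, Theorem \ref{thm:growth} says that a strong solution either breaks down in finite time or has polynomially growing current.

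(e) The exponents we obtain are small. We do not reach the viscous Sweet-Parker time $\eta^{-3/4}$ (see \cite{Baty}), and we do not describe the set on which the current concentrates. Nor do we exclude alternative (2), in which the new island may carry little flux.
\end{rem*}

Both theorems follow from a stationary estimate, which is the main result behind this paper.

\begin{thm}\label{thm:rigidity}
For each $s\ge1$ there exist positive constants $C$, $A$, $\kappa$ such that
\[
\|B\|_4\le C\bigl(1+\|B\|_{H^1}\bigr)^A\bigl(\|F(b)\|_{H^{-s}}+\Phi_{\min}(b)\bigr)^\kappa
\]
for every divergence-free $B\in H^1(\R^2)$, where $b=e_1+B$.
\end{thm}

In particular, every steady Euler flow in $e_1+H^1$ other than $e_1$ has islands of both orientations. The Lamb-Chaplygin dipole \cite{MvH} shows that the term $\Phi_{\min}$ cannot be omitted. The closest Liouville theorems are those of Hamel-Nadirashvili \cite{HN19}, for flows without stagnation points, and Gui-Xie-Xu \cite{GXX}, who classify flows by their set of directions. Both concern exact classical solutions. Theorem \ref{thm:rigidity} allows an arbitrary stagnation set, requires only $H^1$-regularity, and is stable under weak errors.

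The proof rests on the monotone envelope $g(x)=\inf_{r\ge0}\psi(x+re_2)$, which satisfies a one-sided form of the vertical momentum balance. If $\Phi_-$ is small, then $g$ is nearly constant on each region where the fluid pressure differs from its value at infinity. The balance then becomes an almost homogeneous elliptic identity for $g$, and hole filling \cite{W71} shows that $\nabla g$ is close to $e_2$.

Several ingredients have known ancestors. The envelope is that of the rising sun lemma. Its use here is related to the continuous Steiner symmetrization arguments of Brock \cite{B00} and G\'omez-Serrano-Park-Shi-Yao \cite{GPSY}. Level curves of the Bernoulli function are central in Korobkov-Pileckas-Russo \cite{KPR}. The strategy of obtaining growth from finite dissipation and a topological obstruction follows Kiselev-Yao \cite{KY}; see also \cite{DE}.

Section \ref{sec:prelim} collects elementary facts. Section \ref{sec:smooth} treats smooth fields near equilibrium, and Section \ref{sec:rigidity} deduces Theorem \ref{thm:rigidity}. The dynamical theorems are proved in Section \ref{sec:dynamics}.

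\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}
Function spaces are taken over $\R^2$ unless another set is indicated. We write $\|\cdot\|_p$ for the $L^p$-norm, $H^\infty=\bigcap_kH^k$, and $\mathcal H^1$ for length. For a set $E\subset\R^2$, we denote by $|E|$ its area and by $E_y=\{x_2:(y,x_2)\in E\}$ its vertical slice.

Given a divergence-free $B\in H^1$, we set $M=1+\|B\|_{H^1}$ and $\tilde\psi=\psi-x_2$. Then $|\nabla\tilde\psi|=|B|$ and $\|j\|_2=\|\nabla^2\psi\|_2=\|\nabla B\|_2$. The inequalities of Ladyzhenskaya and Morrey give
\begin{equation}\label{eq:Morrey}
\|B\|_4\le CM,\qquad |\tilde\psi(x)-\tilde\psi(x')|\le C\|B\|_4|x-x'|^{1/2}.
\end{equation}

\subsection{Islands}

\begin{lem}\label{lem:Phi}
The numbers $\Phi_\pm$ have the following properties.
\begin{enumerate}
\item They are unchanged if $\psi$ is composed with a homeomorphism of $\R^2$.
\item They change by at most $2\|\psi-\psi'\|_\infty$ if $\psi$ is replaced by $\psi'$.
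\item If $\psi$ has no local minimum, then $\Phi_-=0$. If $\psi$ has a strict local maximum, then $\Phi_+>0$.
\item $\Phi_\pm(b)\le C\|B\|_4^2$.
\end{enumerate}
\end{lem}

\begin{proof}
The first three statements are immediate from \eqref{eq:Phi}. For (4), let $x\in\overline\Omega$ and choose $r\ge0$ with $x+re_2\in\partial\Omega$. By \eqref{eq:Morrey},
\[
\psi(x)\le\psi(x+re_2)-r+C\|B\|_4r^{1/2}\le\max_{\partial\Omega}\psi+C\|B\|_4^2 .
\]
The bound for $\Phi_-$ follows in the same way from the downward ray.
\end{proof}

\subsection{The fluid pressure}
Suppose that $B\in H^\infty$, and define
\[
P=\sum_{i,k}\Delta^{-1}\partial_i\partial_k(B_iB_k)-B_1-\tfrac12|B|^2 .
\]
Then $P\in H^\infty$, so $P$ is smooth and tends to zero at infinity. From $b\cdot\nabla b=\frac12\nabla|b|^2-j\nabla\psi$ we obtain
\begin{equation}\label{eq:P}
\nabla P=-j\nabla\psi-F(b),\qquad b\cdot\nabla P=-b\cdot F(b),\qquad \|P\|_2\le CM^2 .
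\end{equation}

For $\xi\in\R^2$, put $V(\xi)=\bigl(\xi_1\xi_2,\frac12(\xi_2^2-\xi_1^2)\bigr)$. Direct computation shows that
\begin{equation}\label{eq:divV}
\Div V(\nabla f)=\partial_2f\,\Delta f
\end{equation}
for smooth $f$, and that
\begin{equation}\label{eq:V}
V(e_2+\zeta)=\tfrac12e_2+\zeta+V(\zeta),\qquad V(\zeta)\cdot\zeta=\tfrac12\zeta_2|\zeta|^2,\qquad |V(\zeta)|=\tfrac12|\zeta|^2 .
\end{equation}

\section{Smooth fields near equilibrium}\label{sec:smooth}

In this section, $X\preceq Y$ means that $X\le CM^AY$ with absolute constants $C$ and $A$. We write $F=F(b)$.

\begin{prop}\label{prop:smooth}
There is an absolute constant $\kappa_0\in(0,1)$ with the following property. Let $B\in H^\infty$ be divergence-free and let $0<\delta\le1$. If $F=F'+F''$ and
\begin{equation}\label{eq:hyp}
\|F'\|_2+\|F''\|_{4/3}+\Phi_-(b)\le\delta ,
\end{equation}
then $\|B\|_4\preceq\delta^{\kappa_0}$.
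\end{prop}

We assume \eqref{eq:hyp} for the rest of the section. By H\"older's inequality, every measurable set $E$ satisfies
\begin{equation}\label{eq:local}
\|F\|_{L^{4/3}(E)}\le\delta(1+|E|)^{1/4},\qquad \|b\|_{L^4(E)}\preceq(1+|E|)^{1/4}.
\end{equation}

\subsection{The monotone envelope}
Define
\[
g(x)=\inf_{r\ge0}\psi(x+re_2),\qquad \tilde g=g-x_2,\qquad S=\{g<\psi\}.
\]
By \eqref{eq:Morrey}, the infimum is attained. The function $g$ is Lipschitz and nondecreasing in $x_2$, and $S$ is open. Since $\tilde g(x)=\inf_{r\ge0}(\tilde\psi(x+re_2)+r)$, we also have
\begin{equation}\label{eq:gHolder}
|\tilde g(x)-\tilde g(x')|\le CM|x-x'|^{1/2}.
\end{equation}
For $p<q$,
\begin{equation}\label{eq:gmin}
g(y,p)=\min\Bigl\{g(y,q),\ \min_{[p,q]}\psi(y,\cdot)\Bigr\}.
\end{equation}
We call the components of the slices $S_y$ \emph{shadows}.

\begin{lem}\label{lem:envelope}
The envelope has the following properties.
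\begin{enumerate}
\item Each shadow is a bounded interval. The function $g$ is constant on it, and $\psi$ has the same value at its two endpoints. Moreover, $\nabla g=\nabla\psi$ almost everywhere outside $S$, and $\partial_2g=0$ in $S$.
\item $|S|+\|\nabla\tilde g\|_2^2\preceq1$.
\item The distribution $\mu=j\,\partial_2g-\Div V(\nabla g)$ is a nonnegative Radon measure.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $[p,q]\subset S_y$, then $\min_{[p,q]}\psi(y,\cdot)>g(y,p)$. Hence $g(y,p)=g(y,q)$ by \eqref{eq:gmin}. By \eqref{eq:gHolder}, $g(y,x_2)\to\pm\infty$ as $x_2\to\pm\infty$, so shadows are bounded. At their endpoints $\psi=g$. Finally, two Lipschitz functions have the same gradient almost everywhere on the set where they agree.

(2) On a shadow $(p,q)$ we have $\int_p^q\partial_2\tilde\psi\,dx_2=-(q-p)$. Thus $\int_p^q|B|^2dx_2\ge q-p$, and so
\[
|S_y|\le\int_\R|B(y,x_2)|^2dx_2\le2\|B\|_2\|\partial_1B\|_2,\qquad |S|\le\|B\|_2^2 .
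\]
Let $m(y)=\sup_{x_2}|\partial_1\psi(y,x_2)|$. Then $\int m^2dy\le2\|B\|_2\|\partial_2B\|_2$. The definition of $g$ gives $|\partial_1g(x)|\le m(x_1)$ almost everywhere. Therefore
\[
\|\nabla\tilde g\|_2^2\le\|B\|_2^2+|S|+\int_\R|S_y|\,m(y)^2dy\preceq1 .
\]

(3) Let $\Delta_h$ be the five-point Laplacian with mesh size $h$. Given $x$, let $x^*=x+re_2$ attain the infimum defining $g(x)$, and take $x^*=x$ if $x\notin S$. Then $g(x+z)\le\psi(x^*+z)$ for all $z$, with equality at $z=0$. Hence $\Delta_hg(x)\le\Delta_h\psi(x^*)$. Letting $h\to0$, we find that
\[
\Delta g\le J:=j\,\mathbf 1_{\R^2\setminus S}+2\|\nabla^2\psi\|_\infty\mathbf 1_S
\]
in the sense of distributions.

Let $g^\epsilon$ and $J^\epsilon$ be mollifications by a nonnegative kernel. Since $\partial_2g^\epsilon\ge0$, the identity \eqref{eq:divV} yields $\Div V(\nabla g^\epsilon)\le J^\epsilon\partial_2g^\epsilon$. As $\epsilon\to0$, both $\nabla g^\epsilon$ and $J^\epsilon$ converge boundedly almost everywhere. So $\Div V(\nabla g)\le J\partial_2g$. By (1), $J\partial_2g=j\,\partial_2g$.
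\end{proof}

By approximation, every compactly supported Lipschitz function $\phi$ satisfies
\begin{equation}\label{eq:mu}
\int V(\nabla g)\cdot\nabla\phi\,dx=\int\phi\,d\mu-\int j\,\partial_2g\,\phi\,dx .
\end{equation}
We shall show that both terms on the right are small.

\subsection{Level curves of the pressure}
The smallness of $\Phi_-$ is used only in the next lemma.

\begin{lem}\label{lem:K}
There exists $a\in(\delta^{1/8},2\delta^{1/8})$ such that the set $K=\{|P|>a\}$ satisfies
\[
|K|\preceq1,\qquad \int_K|j|\,\partial_2g\,dx\preceq\delta^{1/6}.
\]
\end{lem}

\begin{proof}
Let $\lambda=\delta^{1/8}$ and $U=\{|P|>\lambda\}$. By \eqref{eq:P}, $1+|U|\preceq\lambda^{-2}$. Hence \eqref{eq:P} and \eqref{eq:local} give
\[
\int_U|\nabla P|\,dx\preceq\lambda^{-1},\qquad \int_U|b\cdot\nabla P|\,dx\preceq\delta\lambda^{-1}.
\]
On a regular level curve of $P$, the tangential derivative of $\psi$ satisfies $|\partial_\tau\psi|\,|\nabla P|=|b\cdot\nabla P|$. We apply Sard's theorem, the coarea formula and Chebyshev's inequality. They provide $a\in(\lambda,2\lambda)$ such that $\pm a$ are regular values of $P$ and the set $\Sigma=\{|P|=a\}$ satisfies
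\begin{equation}\label{eq:Sigma}
\mathcal H^1(\Sigma)\preceq\lambda^{-2},\qquad \int_\Sigma|\partial_\tau\psi|\,d\mathcal H^1\preceq\delta\lambda^{-2}.
\end{equation}

Since $P$ vanishes at infinity, $\Sigma$ is a finite union of disjoint smooth Jordan curves $\Gamma_i$. Let $\Omega_i$ be the region enclosed by $\Gamma_i$. The common exterior of these curves is connected, so $|P|<a$ there. Thus $K\subset\bigcup_i\Omega_i$.

Let $(p,q)$ be a component of a slice $(\Omega_i)_y$. Then
\[
g(y,q)\le\psi(y,q)\le\max_{\Gamma_i}\psi,\qquad \min_{[p,q]}\psi(y,\cdot)\ge\min_{\Gamma_i}\psi-\Phi_-(b).
\]
By \eqref{eq:gmin}, \eqref{eq:Sigma} and \eqref{eq:hyp},
\[
g(y,q)-g(y,p)\le\osc_{\Gamma_i}\psi+\Phi_-(b)\preceq\delta\lambda^{-2}.
\]
The number of components of $(\Omega_i)_y$ is at most the number of points of $(\Gamma_i)_y$. The integral of the latter over $y$ is at most $\mathcal H^1(\Gamma_i)$. Summing over $i$, we get
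\[
\int_K\partial_2g\,dx\preceq\delta\lambda^{-2}\,\mathcal H^1(\Sigma)\preceq\delta\lambda^{-4}=\delta^{1/2}.
\]

Since $1\le2\partial_2g+(\partial_2g-1)^2$, Lemma \ref{lem:envelope}(2) now gives $|K|\preceq1$. Finally, $0\le\partial_2g\le|b|$ almost everywhere. Hence \eqref{eq:local} implies
\[
\int_K(\partial_2g)^2dx\le\Bigl(\int_K\partial_2g\,dx\Bigr)^{2/3}\Bigl(\int_K|b|^4dx\Bigr)^{1/3}\preceq\delta^{1/3}.
\]
The Cauchy-Schwarz inequality finishes the proof.
\end{proof}

\begin{lem}\label{lem:source}
If $\phi$ is Lipschitz and supported in a closed disc of radius $L\ge1$, then
\[
\Bigl|\int j\,\partial_2g\,\phi\,dx\Bigr|\preceq\delta^{1/16}\bigl(L^2\|\phi\|_\infty+\|\nabla\phi\|_1\bigr).
\]
\end{lem}

\begin{proof}
Put $\rho=\delta^{1/16}$. Let $S'$ be the open subset of $S$ formed by the shadows of length greater than $\rho$, and let $S''=S\setminus S'$. By Lemma \ref{lem:envelope}(1),
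\begin{align*}
\int j\,\partial_2g\,\phi\,dx&=\int_Kj\,\partial_2g\,\phi\,dx-\int_{S''\setminus K}j\,\partial_2\psi\,\phi\,dx+\int_{\R^2\setminus(K\cup S')}j\,\partial_2\psi\,\phi\,dx\\
&=I_1-I_2+I_3 .
\end{align*}
Lemma \ref{lem:K} gives $|I_1|\preceq\delta^{1/6}\|\phi\|_\infty$.

By Rolle's theorem, $\partial_2\psi$ vanishes at some point of each shadow $I$. If $|I|\le\rho$, it follows that
\[
\int_I|j\,\partial_2\psi|\,dx_2\le\int_I|j|\,dx_2\int_I|\partial_2^2\psi|\,dx_2\le\rho\,\|j\|_{L^2(I)}\|\partial_2^2\psi\|_{L^2(I)} .
\]
Summing over these shadows and integrating in $x_1$, we obtain $|I_2|\le\rho M^2\|\phi\|_\infty$.

To estimate $I_3$, let $\bar P=\max\{-a,\min\{P,a\}\}$. Almost everywhere, $\partial_2\bar P$ equals $\partial_2P$ outside $K$ and vanishes in $K$. So by \eqref{eq:P},
\[
I_3=-\int_{\R^2\setminus S'}\partial_2\bar P\,\phi\,dx-\int_{\R^2\setminus(K\cup S')}F_2\,\phi\,dx .
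\]
By \eqref{eq:local}, the last integral is at most $C\delta L\|\phi\|_\infty$ in absolute value. On each vertical line, at most $2L/\rho+2\le4L/\rho$ of the shadows in $S'$ meet the disc. We integrate by parts in $x_2$ on the complement of these shadows and use $|\bar P|\le a$. This gives
\[
\Bigl|\int_{\R^2\setminus S'}\partial_2\bar P\,\phi\,dx\Bigr|\le a\|\nabla\phi\|_1+\frac{16aL^2}{\rho}\|\phi\|_\infty .
\]
Since $a\le a/\rho\le2\delta^{1/16}$, the lemma follows.
\end{proof}

\subsection{A Liouville argument}
Set $R=\delta^{-1/64}\ge1$, so that $\delta^{1/16}=R^{-4}$. Fix any point of $\R^2$, and let $D_r$ be the disc of radius $r$ centered there. Choose smooth cutoffs $0\le\chi_r\le1$ which equal $1$ on $D_r$, are supported in $\overline{D_{2r}}$, and satisfy $|\nabla\chi_r|\le2/r$.

\begin{lem}\label{lem:mu}
We have $\mu(D_R)\preceq R^{-1}$.
\end{lem}

\begin{proof}
By \eqref{eq:divV} and \eqref{eq:P}, $\Div V(\nabla\psi)=-\partial_2P-F_2$. Combining this with \eqref{eq:mu}, we obtain
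\begin{align*}
\int\chi_R\,d\mu={}&\int j\,\partial_2g\,\chi_R\,dx+\int_S\bigl(V(\nabla g)-V(\nabla\psi)\bigr)\cdot\nabla\chi_R\,dx\\
&-\int P\,\partial_2\chi_R\,dx+\int F_2\,\chi_R\,dx .
\end{align*}
We estimate the four terms in absolute value. The first is $\preceq R^{-2}$ by Lemma \ref{lem:source}. The second is at most $CR^{-1}(|S|+\|\nabla\tilde g\|_2^2+\|B\|_2^2)\preceq R^{-1}$. Splitting the third over $K$ and its complement, we bound it by
\[
CaR+2R^{-1}|K|^{1/2}\|P\|_2\preceq R^{-1}.
\]
The fourth is at most $C\delta R\le CR^{-1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:smooth}]
Write $\zeta=\nabla\tilde g$ and $e(r)=\int_{D_r}|\zeta|^2dx$. Suppose that $M^2\le r\le R/2$. Let $c_r$ be the mean of $\tilde g$ over the annulus $A_r=D_{2r}\setminus D_r$, and take $\phi=\chi_r(\tilde g-c_r)$ in \eqref{eq:mu}.

By \eqref{eq:gHolder}, $|\tilde g-c_r|\le CMr^{1/2}$ on $D_{2r}$. Together with Lemma \ref{lem:envelope}(2), this gives $\|\phi\|_\infty\preceq R^{1/2}$ and $\|\nabla\phi\|_1\preceq R^{3/2}$. Hence, by Lemmas \ref{lem:source} and \ref{lem:mu}, the right side of \eqref{eq:mu} is $\preceq R^{-1/2}$ in absolute value.

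Next we bound the left side from below. Since $\zeta_2\ge-1$, the identities \eqref{eq:V} show that
\[
\bigl(\zeta+V(\zeta)\bigr)\cdot\zeta=\bigl(1+\tfrac12\zeta_2\bigr)|\zeta|^2\ge\tfrac12|\zeta|^2 .
\]
The constant vector $\frac12e_2$ in \eqref{eq:V} does not contribute to the integral. Therefore
\[
\int V(\nabla g)\cdot\nabla\phi\,dx\ge\frac12e(r)-\frac2r\int_{A_r}\bigl(|\zeta|+|\zeta|^2\bigr)|\tilde g-c_r|\,dx .
\]
For the term with $|\zeta|$ we use Poincar\'e's inequality on $A_r$. For the term with $|\zeta|^2$ we use $|\tilde g-c_r|/r\le CMr^{-1/2}\le C$. We conclude that
\[
e(r)\le C_0\bigl(e(2r)-e(r)\bigr)+CM^AR^{-1/2},
\]
where $C_0\ge3$ is an absolute constant. Define $\kappa_1\in(0,1/2)$ by $2^{-\kappa_1}=C_0/(1+C_0)$. Then
\[
e(r)\le2^{-\kappa_1}e(2r)+CM^AR^{-1/2}\qquad(M^2\le r\le R/2).
\]
If $R\ge M^2$, iterating this inequality from $r=M^2$ yields
\[
e(1)\le e(M^2)\le(2M^2/R)^{\kappa_1}\|\zeta\|_2^2+CM^AR^{-1/2}\preceq R^{-\kappa_1}.
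\]
If $R<M^2$, the bound $e(1)\preceq R^{-\kappa_1}$ follows directly from $\|\zeta\|_2\preceq1$.

In $S$ we have $\zeta_2=-1$, so $|S\cap D_1|\le e(1)$. Outside $S$ we have $|\zeta|=|B|$ almost everywhere. Thus
\[
\int_{D_1}|B|^2dx\le e(1)+e(1)^{1/2}\|B\|_4^2\preceq R^{-\kappa_1/2}.
\]
The center of $D_1$ was arbitrary. We tile the plane by unit squares $Q$ and apply Ladyzhenskaya's inequality on each of them:
\[
\|B\|_4^4\le C\sum_Q\|B\|_{L^2(Q)}^2\|B\|_{H^1(Q)}^2\preceq R^{-\kappa_1/2}.
\]
This proves the proposition with $\kappa_0=\kappa_1/512$.
\end{proof}

\section{Proof of Theorem \ref{thm:rigidity}}\label{sec:rigidity}

Replacing $\psi(x_1,x_2)$ by $-\psi(x_1,-x_2)$ reflects the fields $b$ and $F(b)$ in the $x_1$-axis. It preserves all the norms in the theorem and exchanges $\Phi_+$ with $\Phi_-$. So we may assume that $\Phi_{\min}=\Phi_-$. By \eqref{eq:Morrey}, we may also assume that $\|F(b)\|_{H^{-s}}+\Phi_-(b)<1$. Choose any $\epsilon$ with
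\[
\|F(b)\|_{H^{-s}}+\Phi_-(b)<\epsilon\le1,
\]
and put $\ell=\epsilon^{2/(2s+1)}$. Then $\epsilon\le\ell^{-s}\epsilon=\ell^{1/2}$.

Let a subscript $\ell$ denote convolution with a standard mollifier $\omega_\ell$ supported in $\{|z|\le\ell\}$. The field $B_\ell$ lies in $H^\infty$ and satisfies $\|B_\ell\|_{H^1}\le\|B\|_{H^1}$. The flux function of $b_\ell=e_1+B_\ell$ is $x_2+\tilde\psi_\ell$. By \eqref{eq:Morrey} and Lemma \ref{lem:Phi}(2),
\[
\Phi_-(b_\ell)\le\epsilon+CM\ell^{1/2}.
\]
Ladyzhenskaya's inequality, applied to differences of translates of $B$, gives
\begin{equation}\label{eq:translate}
\|B(\cdot-z)-B_\ell\|_4\le CM\ell^{1/2}\qquad(|z|\le\ell).
\end{equation}
We write $F(b_\ell)=F(b)_\ell-\PP G$, where $G$ is the usual commutator
\begin{align*}
G(x)&=(B\cdot\nabla B)_\ell(x)-(B_\ell\cdot\nabla B_\ell)(x)\\
&=\int\omega_\ell(z)\bigl(B(x-z)-B_\ell(x)\bigr)\cdot\nabla B(x-z)\,dz .
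\end{align*}
By \eqref{eq:translate} and the boundedness of $\PP$ on $L^{4/3}$,
\[
\|\PP G\|_{4/3}\le CM^2\ell^{1/2},\qquad \|F(b)_\ell\|_2\le C\ell^{-s}\epsilon=C\ell^{1/2}.
\]
Thus $b_\ell$ satisfies \eqref{eq:hyp} with $\delta=CM^2\ell^{1/2}$. It follows that $\|B_\ell\|_4\le CM^A\delta^{\kappa_0}$. Indeed, this is Proposition \ref{prop:smooth} if $\delta\le1$, and it follows from \eqref{eq:Morrey} if $\delta>1$. Using \eqref{eq:translate} with $z=0$, we arrive at
\[
\|B\|_4\le CM^{A+2}\epsilon^{\kappa_0/(2s+1)}.
\]
Letting $\epsilon$ decrease to $\|F(b)\|_{H^{-s}}+\Phi_-(b)$ completes the proof. \qed

\section{Proofs of Theorems \ref{thm:growth} and \ref{thm:reconnection}}\label{sec:dynamics}

\subsection{Approximate force balance}
The energy inequality makes the Lorentz force small in a weak norm at most times. Combining this with Theorem \ref{thm:rigidity} gives the following estimate.

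\begin{prop}\label{prop:dynamic}
There exist $A,\kappa>0$, depending only on $\alpha$ and $\beta$, and $C=C(\alpha,\beta,E_0)$ with the following property. Let $(u,b)$ be a finite-energy solution on $[0,T]$, and set
\[
N^2=1+\frac1T\int_0^T\|j(t)\|_2^2\,dt,\qquad \epsilon=\frac1{\nu T}+\eta .
\]
Then
\begin{equation}\label{eq:dynamic}
\|B(t)\|_4\le CN^A\bigl(\epsilon+\Phi_{\min}(b(t))\bigr)^\kappa
\end{equation}
for all $t$ in a subset of $[0,T]$ of measure at least $T/2$.
\end{prop}

\begin{proof}
By Chebyshev's inequality, $\|j(t)\|_2^2\le2N^2$ on at least half of $[0,T]$. This proves \eqref{eq:dynamic} if $\epsilon\ge1$. So we assume that $\epsilon<1$, and in particular that $T>1$. Fix $s=3+\alpha+2\beta$.

Divide $[0,T]$ into $\lfloor T\rfloor$ equal intervals. Their common length lies in $[1,2)$. By \eqref{eq:energy} and Chebyshev's inequality, at least three quarters of these intervals $I$ satisfy
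\begin{equation}\label{eq:goodI}
\int_I\|\Lambda^\alpha u\|_2^2\,dt\le8E_0\epsilon,\qquad \int_I\|j\|_2^2\,dt\le16N^2 .
\end{equation}
In each such interval, the inequalities
\[
\|\Lambda^\alpha u(t)\|_2^2\le64E_0\epsilon,\qquad \|j(t)\|_2^2\le128N^2
\]
hold on a subset of measure at least $3|I|/4$. We call these times \emph{good}. They form a set of measure at least $9T/16$, and $1+\|B(t)\|_{H^1}\le CN$ at almost every good time.

We claim that there is $\theta_0=\theta_0(\alpha,\beta)\in(0,1)$ such that
\begin{equation}\label{eq:Fsmall}
\|F(b(t))\|_{H^{-s}}\le CN\epsilon^{\theta_0}\qquad\text{at almost every good time }t.
\end{equation}
If $\Phi_{\min}(b(t))\le1$, then \eqref{eq:Fsmall} and Theorem \ref{thm:rigidity} imply \eqref{eq:dynamic}. If $\Phi_{\min}(b(t))>1$, then \eqref{eq:dynamic} follows from \eqref{eq:Morrey}. So it remains to prove the claim.

When $\iota=0$, it is immediate from $\|F(b)\|_{H^{-s}}\le C\nu\|\Lambda^\alpha u\|_2$.

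Suppose that $\iota=1$, and fix an interval $I$ satisfying \eqref{eq:goodI}. Let $\theta=1$ if $\alpha\le1/2$, and $\theta=1/(2\alpha)$ otherwise. Put
\[
\alpha'=\theta\alpha\le\tfrac12,\qquad \epsilon_1=\epsilon^{\theta/2},\qquad W(t)=\|\Lambda^{\alpha'}u(t)\|_2 .
\]
Interpolation with \eqref{eq:energy} gives $W\le C\|\Lambda^\alpha u\|_2^\theta$. Hence $\int_IW\,dt\le C\epsilon_1$. We have $\dot H^{\alpha'}\subset L^{2/(1-\alpha')}$, and $L^r\subset H^{-2}$ for $1\le r\le2$. Therefore
\begin{equation}\label{eq:products}
\|\nabla u\|_{H^{-1}}+\|u\otimes B\|_{H^{-2}}+\|u\otimes u\|_{H^{-2}}\le CW .
\end{equation}

We first show that $F(b)$ is nearly constant on $I$. The induction equation reads
\[
\partial_tB=\partial_1u+B\cdot\nabla u-u\cdot\nabla B-\eta\Lambda^{2\beta}B ,
\]
and its quadratic terms are in divergence form. By \eqref{eq:products} and $\eta\le\epsilon_1$, we have $\|B(t)-B(t')\|_{H^{-s}}\le C\epsilon_1$ for almost all $t,t'\in I$. Moreover,
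\[
\|F(b(t))-F(b(t'))\|_{H^{-s}}\le C\|B(t)-B(t')\|_2 .
\]
We interpolate $L^2$ between $H^{-s}$ and $H^1$ and use \eqref{eq:goodI}. For almost every good $t\in I$, this yields
\begin{equation}\label{eq:oscF}
\int_I\|F(b(t))-F(b(t'))\|_{H^{-s}}\,dt'\le CN\epsilon_1^{1/(s+1)}.
\end{equation}

We next show that an average of $F(b)$ over $I$ is small. Choose $w\in C_c^\infty(I)$ with $\int w\,dt=1$ and $|w|+|w'|\le C$. Set
\[
\bar F=\int_Iw\,F(b)\,dt,\qquad \bar u=\int_Iw'\,u\,dt .
\]
The momentum equation, \eqref{eq:goodI} and \eqref{eq:products} give
\[
\|\bar F+\bar u\|_{H^{-s}}+\|\Lambda^{\alpha'}\bar u\|_2\le C\epsilon_1 .
\]
Hence, for $0<\varrho\le1$, the part of $\bar F$ with frequencies $|\xi|\ge\varrho$ has $H^{-s}$-norm at most $C\varrho^{-1/2}\epsilon_1$. On the other hand, $F(b)=\partial_1B+\PP\Div(B\otimes B)$, where $B$ is bounded in $L^2$ and $B\otimes B$ is bounded in $L^1$. So the part of $\bar F$ with frequencies $|\xi|<\varrho$ has $L^2$-norm at most $C\varrho$. Taking $\varrho=\epsilon_1^{2/3}$, we obtain $\|\bar F\|_{H^{-s}}\le C\epsilon_1^{2/3}$. Together with \eqref{eq:oscF}, this proves \eqref{eq:Fsmall}.
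\end{proof}

\subsection{Proof of Theorem \ref{thm:growth}}
Since $\eta=0$, we may take $\beta=1$. The induction equation says that $\nabla(\partial_t\psi+u\cdot\nabla\psi)=0$. After a function of time is added to it, $\psi$ is therefore transported by the flow of $u$. For a strong solution this flow consists of homeomorphisms of $\R^2$. By Lemma \ref{lem:Phi}(1), $\Phi_\pm(b(t))=\Phi_\pm(b_0)$ for all $t$. In particular, $\Phi_{\min}(b(t))=0$.

Choose a time $t$ at which \eqref{eq:dynamic} holds. By Lemma \ref{lem:Phi}(4),
\[
0<\max\{\Phi_+(b_0),\Phi_-(b_0)\}\le C\|B(t)\|_4^2\le CN^{2A}(\nu T)^{-2\kappa}.
\]
Thus $N^2\ge c(\nu T)^{2\kappa/A}$, as required. \qed

\subsection{Proof of Theorem \ref{thm:reconnection}}
With $A$ and $\kappa$ as in Proposition \ref{prop:dynamic}, let
\[
\gamma=\min\Bigl\{\frac12,\frac{2\sigma\kappa}{A+2}\Bigr\},\qquad T=\eta^{-1}\Pm^{-\gamma}.
\]
Since $\beta\ge1$, we have $\|j\|_2^2\le\|B\|_2^2+\|\Lambda^\beta B\|_2^2$. Hence \eqref{eq:energy} gives
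\[
N^2\le1+E_0+\frac{E_0}{2\eta T}\le C\,\Pm^{\gamma}.
\]
Since $\nu\le1$ and $\gamma,\sigma\le1/2$, we also have
\[
\epsilon\le\Pm^{\gamma-1}+\Pm^{-1}\le2\,\Pm^{-\sigma}.
\]
Let $t$ be a time at which \eqref{eq:dynamic} holds, and suppose that alternative (2) fails. Then $\Phi_{\min}(b(t))<\Pm^{-\sigma}$, and so
\[
\|B(t)\|_4\le C\,\Pm^{A\gamma/2-\sigma\kappa}\le C\,\Pm^{-\gamma}.
\]
By Lemma \ref{lem:Phi}(4), alternative (1) holds. \qed

\appendix
\section{Initial data that are small in $H^1$}\label{app}

Let $\varphi\in C_c^\infty(\R)$ be even and supported in $[-1,1]$, with $\varphi(0)=1$ and $\varphi'<0$ on $(0,1)$. Put $\Psi(x)=2\varphi(x_1)\varphi(x_2)$.

The function $x_2+\Psi$ equals $2$ at the origin and is at most $1$ on the boundary of $[-1,1]^2$. At any of its critical points we have $2\varphi(x_1)\varphi'(x_2)=-1$, so $\varphi(x_1)$ and $\varphi(x_2)$ are positive. Then $\varphi'(x_1)=0$, and hence $x_1=0$. Such a point is a strict maximum in the $x_1$-direction. Thus $x_2+\Psi$ has no local minimum.

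Given $0<\epsilon<1$, choose a smooth nonincreasing function $H$ with $H=1$ on $(-\infty,1/4]$ and $H=\epsilon$ on $[1/2,\infty)$. For $0<r<1/4$, define
\[
h(x)=H\Bigl(\frac{\log|x|}{\log r}\Bigr),\qquad \psi_0(x)=x_2\,h(x)+\epsilon r\,\Psi(x/r).
\]
Since $h$ is nondecreasing in $|x|$, we have $\partial_2(x_2h)\ge h\ge\epsilon$. So all critical points of $\psi_0$ lie in the square $[-r,r]^2$. Near that square, $\psi_0$ is a rescaled positive multiple of $x_2+\Psi$. Therefore $\Phi_-(b_0)=0<\Phi_+(b_0)$.

Finally, $B_0$ is smooth, is supported in $\{|x|\le r^{1/4}\}$, and is bounded uniformly in $r$. The second derivatives of $x_2h$ vanish for $|x|<r^{1/2}$ and are bounded by $C/(|x||\log r|)$. Consequently
\[
\|B_0\|_{H^1}\le C\bigl(\epsilon+|\log r|^{-1/2}\bigr),
\]
which can be made arbitrarily small.

\end{document}
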